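\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\title{Coisotropic Subvarieties of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Dl}{\Delta_{\mathrm{long}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\begin{document}
\maketitle

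\begin{abstract}
By a theorem of Gel'fand, Kapranov and Zelevinsky, coisotropic hypersurfaces in Grassmannians come from projective varieties. By a theorem of Kohn, their degrees are polar degrees. We extend both theorems to every generalized Grassmannian $G/P$ and to every codimension. Legendrian subvarieties of adjoint varieties take the place of projective varieties. Their polar degrees sit on the nodes of a Dynkin diagram and determine the codimension and the class of each associated coisotropic variety. The nodes that give hypersurfaces form a connected subdiagram, and every non-empty connected subdiagram of long roots occurs. The classification is a special case of one for all subvarieties of all flag varieties, with no hypothesis on rank or dimension.
\end{abstract}

\section{Chow Forms Beyond Type A}

Cayley \cite{cayley} described a space curve by the hypersurface of lines that meet it, and he found a differential equation which this hypersurface satisfies. Gel'fand, Kapranov and Zelevinsky explained this equation in all Grassmannians. A hypersurface is \emph{coisotropic} if its conormal vectors are homomorphisms of rank one, and this happens exactly when it is a higher associated hypersurface of a projective variety \cite[Ch.~4, Thm.~3.14]{gkz}. Kohn gave a direct proof. She also determined in which Grassmannians the associated variety is a hypersurface, and showed that the degrees of these hypersurfaces are the polar degrees \cite[Thm.~14, Cor.~6, Thm.~9]{kohn}.

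Kohn and Mathews \cite{km} extended the characterization to subvarieties of any codimension whose conormal vectors all have rank at most one. Pratt \cite[Thm.~1.6]{pratt} treated higher rank: a hypersurface of conormal rank $r<k$ in $\Gr(k,n)$ is the Chow--Lam discriminant of a subvariety of $\Gr(r,n)$, subject to a condition on the dimension of that subvariety. These results concern ordinary Grassmannians. For other groups, Chaput \cite{chaput} constructed a duality between two flag varieties whose cotangent bundles resolve the same nilpotent orbit closure. It applies to subvarieties whose general conormal vector lies in the largest possible orbit.

This article develops the theory for all simple groups $G$. We first classify all proper subvarieties of all flag varieties $G/P$ by Legendrian subvarieties of finite covers of projectivized nilpotent orbits (Thm.~\ref{thm:general}). Let now $X_\alpha$ be the generalized Grassmannian of a simple root $\alpha$. For $\alpha$ long, its coisotropic subvarieties are exactly the incidence varieties $\CH_\alpha(Z)$ of the Legendrian subvarieties $Z$ of the adjoint variety of $G$ (Thm.~\ref{thm:rankone}). Such a $Z$ has one polar degree $\delta_\beta(Z)$ for each long simple root $\beta$. We prove that
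\[
\codim \CH_\alpha(Z)=1+\dist\bigl(\alpha,\{\beta\mid\delta_\beta(Z)\neq0\}\bigr),
\]
where the distance is measured in the Dynkin diagram, and that the class of $\CH_\alpha(Z)$ is one polar degree times one Schubert class (Thm.~\ref{thm:degrees}). In particular, a coisotropic hypersurface $\CH_\alpha(Z)$ has degree $\delta_\alpha(Z)$. The polar degrees are log-concave along every path (Prop.~\ref{prop:logconcave}), and we determine exactly which sets of nodes can give hypersurfaces (Thm.~\ref{thm:range}). For $\alpha$ short, every coisotropic subvariety extends uniquely to one for a long root of a larger group, with the same codimension and, for hypersurfaces, the same degree (Thm.~\ref{thm:short}). Thus the three results of \cite{kohn} quoted above extend to every generalized Grassmannian.

The use of Lagrangian geometry for this problem is due to \cite{gkz}, and conormal varieties are moved between flag varieties in \cite{chaput} and \cite{pratt}. For Schubert varieties, our classification is Steinberg's geometric Robinson--Schensted correspondence \cite{steinberg}, whose dimension count we adapt. The incidence construction in Lagrangian Grassmannians is the Lagrangian Chow transform of \cite{agmm}, where it is used to produce second order differential equations.

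After fixing notation, we prove the general classification in Section~\ref{sec:reduction} and specialize it to rank one in Section~\ref{sec:rankone}. Dimensions and degrees are computed in Section~\ref{sec:degree}, and short roots are treated in Section~\ref{sec:short}. Section~\ref{sec:higher} gives versions of the degree theorem without any rank condition. It also shows that the rule for codimensions is special to rank one.

\section{Preliminaries}

We work over $\CC$. Subvarieties are closed and irreducible, $\PP(\cdot)$ denotes the space of lines, and $\Gr(k,n)$ consists of the $k$-dimensional subspaces of $\CC^n$. We use Kleiman's theorem \cite{kleiman} in the following form. In a homogeneous space, general translates of two varieties of complementary dimension meet transversely, and only inside any prescribed dense open subsets. The same holds for varieties mapping to the homogeneous space.

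Let $G$ be a simply connected simple group with Lie algebra $\mf g$ and Killing form $\kappa$. Fix opposite Borel subgroups $B,B^-$ with common torus $T$, simple roots $\Delta$, and root vectors $e_\gamma$. If there is one root length, all roots are called long. The set $\Dl$ of long simple roots spans a tree with simple edges in the Dynkin diagram.

Let $P\supseteq B$ be a proper parabolic subgroup and $X=G/P$. For $x\in X$, let $\mf p_x$ be the Lie algebra of its stabilizer and $\mf n_x=\mf p_x^\perp$ the nilradical. At the base point we write $\mf n_P$. For a minimal coset representative $w$ in the Weyl group, the Schubert variety $X^w:=\overline{B^-wP/P}$ has codimension equal to the length of $w$.

The maximal parabolic subgroup $P_\alpha$ of $\alpha\in\Delta$ has nilradical $\mf n_\alpha$, spanned by the $e_\gamma$ for the positive roots $\gamma$ that involve $\alpha$. The opposite nilradical is $\mf n_\alpha^-$. We call $X_\alpha:=G/P_\alpha$ a \emph{generalized Grassmannian}. A hypersurface in $X_\alpha$ has \emph{degree} $d$ if its class is $d\,[X_\alpha^{s_\alpha}]$.

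\subsection{Contact Structures}

The Killing form identifies $T_x^\ast X$ with $\mf n_x$. Hence
\[
\PP(T^\ast X)=\{(x,[e])\in X\times\PP(\mf g)\mid e\in\mf n_x\}.
\]
We denote its projections to $X$ and $\PP(\mf g)$ by $\pi$ and $\mu$. Its contact form $\theta$ takes the value $\kappa(e,a)$ on a tangent vector at $(x,[e])$ that projects to $a\cdot x$, where $a\in\mf g$.

There are finitely many non-zero nilpotent orbits $\OO\subseteq\mf g$. Each $\PP(\OO)$ is a contact manifold, with form $\theta(a\cdot[e]):=\kappa(e,a)$; see \cite{beauville}. We write its dimension as $2m(\OO)+1$. Both forms $\theta$ depend linearly on the representative $e$ of $[e]$.

A subvariety of a contact manifold of dimension $2m+1$ is \emph{horizontal} if $\theta$ vanishes on its smooth locus. It then has dimension at most $m$, and it is \emph{Legendrian} if equality holds. Subvarieties of a horizontal variety are horizontal, as one sees by pulling $\theta$ back to a resolution. The Legendrian subvarieties of $\PP(T^\ast X)$ are exactly the projectivized conormal varieties $\NN_\Sigma$ of the subvarieties $\Sigma\subsetneq X$ \cite[Ch.~1, Sec.~3]{gkz}.

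Let $\xi$ be the pull-back of the hyperplane class under $\mu$. If $\Sigma$ has codimension $c$, the general fibre of $\NN_\Sigma\to\Sigma$ is a linear space $\PP^{c-1}$. Therefore
\begin{equation}\label{eq:segre}
\pi_\ast\bigl(\xi^{j-1}\cap[\NN_\Sigma]\bigr)=
\begin{cases}0&\text{if }1\le j<c,\\ [\Sigma]&\text{if }j=c.\end{cases}
\end{equation}
It follows that the homology classes $[\NN_{X^w}]$, for $w\ne1$, are linearly independent.

\section{Legendrian Reduction}\label{sec:reduction}

Fix $X=G/P$ and a non-zero nilpotent orbit $\OO$. Put $m:=m(\OO)$ and $f:=\dim X-m-1$. We begin by comparing the two contact forms.

\begin{lem}\label{lem:forms}
A subvariety $S$ of $\mu^{-1}(\PP(\OO))$ is horizontal if and only if $\mu(S)$ is horizontal.
\end{lem}

\begin{proof}
By generic smoothness, it suffices to show that $\theta=\mu^\ast\theta$ at general points of $S$. Let $M$ be the closure of $G\cdot S$ in $\mu^{-1}(\PP(\OO))$. Its smooth locus is $G$-stable and hence meets $S$. So it suffices to prove the identity on this smooth locus, and by continuity at its general points.

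Let $F$ be a component of the fibre of $M$ over $[e]$, and let $x\in F$ be general. The tangent space of $M$ at $(x,[e])$ is $\mf g\cdot(x,[e])+T_xF$. On the first summand the forms agree by definition. On the second, $\mu^\ast\theta$ vanishes. Fix $x_0\in F$. Its stabilizer has finitely many orbits on $X$, so one of them contains a dense open subset of $F$. Thus every vector in $T_xF$ has the form $a\cdot x$ with $a\in\mf p_{x_0}$. Since $e\in\mf n_{x_0}$, we get $\kappa(e,a)=0$.
\end{proof}

The fibres of $\pi$ are horizontal, so the lemma gives $\dim(\PP(\OO)\cap\PP(\mf n_P))\le m$. Hence $\mu^{-1}(\PP(\OO))$ has dimension at most $\dim X+m$, and its fibres
\[
X_e:=\{x\in X\mid e\in\mf n_x\}\qquad(e\in\OO)
\]
have dimension at most $f$. These are the well-known bounds of Springer theory; see \cite{steinberg} and \cite[Ch.~3]{cg}.

\begin{defn}
A \emph{conormal type} of $X$ with orbit $\OO$ is an $m$-dimensional irreducible component $V$ of $\PP(\OO)\cap\PP(\mf n_P)$.
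\end{defn}

There are finitely many conormal types; their cones are known as orbital varieties. They are $P$-stable, and the varieties $M_V:=G\times^PV$ are the components of $\mu^{-1}(\PP(\OO))$ of dimension $\dim X+m$. As $M_V$ is irreducible, the stabilizer $G_{[e]}$ permutes the components of its fibre over $[e]$ transitively. Let $H\subseteq G_{[e]}$ be the stabilizer of one of them, and put
\[
Y_V:=G/H.
\]
This is a finite unramified cover of $\PP(\OO)$, and so a contact manifold. A point $y\in Y_V$ over $[e]$ specifies an $f$-dimensional component $F_y$ of $X_e$. Each $f$-dimensional component of $X_e$ arises from exactly one pair $(V,y)$.

The incidence variety $I_V:=\{(x,y)\in X\times Y_V\mid x\in F_y\}$ comes with a fibre bundle $q:I_V\to Y_V$ and a finite map $\nu:I_V\to M_V$. For a subvariety $Z\subseteq Y_V$ we set
\[
\Sigma_V(Z):=\overline{\bigcup\nolimits_{y\in Z}F_y}\subseteq X.
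\]

\begin{thm}\label{thm:general}
The map $(V,Z)\mapsto\Sigma_V(Z)$ is a bijection from the pairs of a conormal type $V$ of $X$ and a Legendrian subvariety $Z\subseteq Y_V$ onto the proper subvarieties of $X$. Moreover, $\nu$ maps $q^{-1}(Z)$ birationally onto a dense open subset of $\NN_{\Sigma_V(Z)}$.
\end{thm}

\begin{proof}
Let $Z\subseteq Y_V$ be Legendrian. Then $q^{-1}(Z)$ is irreducible of dimension $m+f=\dim X-1$. A general point of $F_y$ lies on no other component of $X_e$. Hence $\nu$ is generically injective on $q^{-1}(Z)$, and its image determines both $V$ and $Z$. This image is horizontal by Lemma~\ref{lem:forms}. Its closure is therefore the conormal variety of its projection $\Sigma_V(Z)$. This proves everything except surjectivity.

Let $\Sigma\subsetneq X$. There is a unique orbit $\OO$ such that $N:=\NN_\Sigma\cap\mu^{-1}(\PP(\OO))$ is dense and open in $\NN_\Sigma$. By Lemma~\ref{lem:forms}, $\dim\mu(N)\le m$. The fibres of $N\to\mu(N)$ have dimension at most $f$, and $\dim N=m+f$. So $\dim\mu(N)=m$, and every component of every fibre has dimension $f$ and is one of the $F_y$.

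For each $V$ with orbit $\OO$, the set of $y\in Y_V$ with $\nu(q^{-1}(y))\subseteq N$ is closed, because $q$ is open. We have just seen that $N$ is the union of the sets $\nu(q^{-1}(Z))$, where $Z$ runs over the components of these closed sets. Since $N$ is irreducible, it equals one of them. That $Z$ is finite over $\mu(N)$, and hence Legendrian.
\end{proof}

We call $V$ the \emph{type} and $\OO$ the \emph{orbit} of $\Sigma_V(Z)$.

\begin{ex}\label{ex:grass}
The covectors of rank $r$ on $\Gr(k,n)$ lie in the orbit $\OO_r$ of matrices with $e^2=0$ and rank $r$. It has dimension $2r(n-r)$, and $X_e=\{L\mid\im e\subseteq L\subseteq\ker e\}$ is irreducible of dimension $(k-r)(n-k-r)=f$. So there is one type for each $1\le r\le\min(k,n-k)$, and $Y_V=\PP(\OO_r)$ does not depend on $k$. Theorem~\ref{thm:general} thus matches the subvarieties of conormal rank $r$ in all $\Gr(k,n)$ with $r\le k\le n-r$. The case $r=1$ is the classification in \cite{gkz,km}. The passage from a hypersurface to $\Gr(r,n)$ is studied in \cite{pratt}, and the passage from $k=r$ to $k=n-r$ is the duality of \cite{chaput}. \hfill$\diamondsuit$
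\end{ex}

\section{Rank One Covectors}\label{sec:rankone}

The conormal space of $X_\alpha^w$ at $wP_\alpha$ is $w\mf n_\alpha\cap(\mf b^-)^\perp$. It has the basis
\begin{equation}\label{eq:schubert}
\{e_{-\gamma}\mid\gamma>0,\ w^{-1}\gamma<0\}.
\end{equation}
For the Schubert divisor this is the single vector $e_{-\alpha}$. Put $R_\alpha:=\overline{P_\alpha[e_\alpha]}\subseteq\PP(\mf n_\alpha)$. Then $G\times^{P_\alpha}R_\alpha$ is the closure of the union of the conormal varieties of all translates of the Schubert divisor. On an ordinary Grassmannian, it consists of the homomorphisms of rank one.

\begin{defn}
A covector on $X_\alpha$ has \emph{rank one} if its class lies in $G\times^{P_\alpha}R_\alpha$. A subvariety $\Sigma\subsetneq X_\alpha$ is \emph{coisotropic} if all non-zero conormal vectors at its smooth points have rank one.
\end{defn}

In codimension at least two, this property is called strongly coisotropic in \cite{km}.

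Let $\OO_{\min}$ be the orbit of long root vectors. The \emph{adjoint variety} $Y:=\PP(\OO_{\min})$ is a flag variety of $G$. Its Schubert cells are the orbits $B[e_\gamma]$ for the long roots $\gamma$; see \cite{cp}. In this section and the next, $m:=m(\OO_{\min})$.

\begin{lem}\label{lem:roots}
Let $\alpha\in\Delta$.
\begin{enumerate}
\item We have $R_\alpha=\overline{B[e_\alpha]}$, and its dimension is $m(Ge_\alpha)$.
\item The $m$-dimensional Schubert cells of $Y$ are the $B[e_\beta]$ with $\beta\in\Dl$.
\item If $\alpha$ is long, then $Y\cap\PP(\mf n_\alpha)=R_\alpha$. If $\alpha$ is short, then $\dim(Y\cap\PP(\mf n_\alpha))<m$.
\end{enumerate}
\end{lem}

\begin{proof}
The image under $\mu$ of the conormal variety of the Schubert divisor is $\overline{B^-[e_{-\alpha}]}$. By Theorem~\ref{thm:general} it has dimension $m(Ge_\alpha)$. Applying a Chevalley involution, so does $B[e_\alpha]$. Since $\dim P_\alpha[e_\alpha]\le m(Ge_\alpha)$, the first part follows.

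Put $d(\gamma):=\dim B[e_\gamma]$ for long $\gamma$. Opposite cells have complementary dimension, so $d(\gamma)+d(-\gamma)=2m+1$. If $\beta\in\Delta$ and $(\gamma,\beta)>0$, then $B[e_\gamma]$ has codimension one in the closure of $B[e_{s_\beta\gamma}]$. Every positive non-simple root descends to a simple root by such reflections. Hence $d(\gamma)<m$ for positive non-simple $\gamma$, and $d(\gamma)>m$ for negative $\gamma$. This proves the second part.

The set $Y\cap\PP(\mf n_\alpha)$ is the union of the cells of the positive long roots that involve $\alpha$. This settles the case of short $\alpha$. Let $\alpha$ be long, and let $\gamma\ne\alpha$ be such a root. By induction on the height, it suffices to find $\beta\in\Delta$ with $(\gamma,\beta)>0$ such that $s_\beta\gamma$ still involves $\alpha$. Any $\beta\ne\alpha$ with $(\gamma,\beta)>0$ works. If there is none, then $\langle\alpha,\gamma^\vee\rangle=1$, and the coefficient $c$ of $\alpha$ in $\gamma$ satisfies $2=\langle\gamma,\gamma^\vee\rangle\le c$. So $s_\alpha\gamma=\gamma-\alpha$ involves $\alpha$.
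\end{proof}

\begin{defn}
For $\alpha\in\Dl$ and a Legendrian subvariety $Z\subseteq Y$, we put
\[
\CH_\alpha(Z):=\{x\in X_\alpha\mid\PP(\mf n_x)\cap Z\ne\emptyset\}.
\]
\end{defn}

\begin{thm}\label{thm:rankone}
For $\alpha\in\Dl$, the map $Z\mapsto\CH_\alpha(Z)$ is a bijection from the Legendrian subvarieties of $Y$ onto the coisotropic subvarieties of $X_\alpha$. Its inverse is $\Sigma\mapsto\mu(\NN_\Sigma)$. The conormal variety of $\CH_\alpha(Z)$ is the preimage of $Z$ under the fibre bundle $G\times^{P_\alpha}R_\alpha\to Y$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:roots}, $V=R_\alpha$ is the only conormal type with orbit $\OO_{\min}$, and the subvarieties of this type are the coisotropic ones. The stabilizer of a point of $Y$ is parabolic, hence connected. Thus $Y_V=Y$ and $I_V=M_V$. Now apply Theorem~\ref{thm:general}.
\end{proof}

In particular, the coisotropic subvarieties of $X_\alpha$ and $X_\beta$ are in canonical bijection for all $\alpha,\beta\in\Dl$. For the two end nodes in type $A$, this is projective duality.

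\begin{ex}\label{ex:classical}
In type $A_n$ we have $Y=\PP(T^\ast\PP^n)$, so $Z$ is the conormal variety of some $S\subsetneq\PP^n$. If $\dim S=k$, then the $i$-th coisotropic variety of $S$ in \cite{kohn} is $\CH_{\alpha_j}(Z)$ with $j=n-k+i$.

In type $C_n$ we have $Y=\PP^{2n-1}$. The covectors of the Lagrangian Grassmannian are symmetric matrices. A subvariety has conormal matrices of rank at most one if and only if it consists of the Lagrangian subspaces that meet a Legendrian variety in $\PP^{2n-1}$.

In type $D_n$, $Y$ is the variety of lines on a quadric. The covectors of a spinor variety are skew matrices, and rank one in our sense means matrix rank two. Its coisotropic subvarieties consist of the maximal isotropic subspaces that contain a line from a Legendrian family. \hfill$\diamondsuit$
\end{ex}

\section{Polar Degrees}\label{sec:degree}

For $\beta\in\Dl$, let $C_\beta:=\overline{B^-[e_{-\beta}]}=Y\cap\PP(\mf n_\beta^-)$. These Schubert varieties are Legendrian. By Lemma~\ref{lem:roots}, their classes form a basis of the Chow group $A_m(Y)$.

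\begin{defn}
The \emph{polar degrees} $\delta_\beta(Z)$ of a Legendrian subvariety $Z\subseteq Y$ are defined by $[Z]=\sum_{\beta\in\Dl}\delta_\beta(Z)[C_\beta]$. Its \emph{support} is $\supp Z:=\{\beta\mid\delta_\beta(Z)\ne0\}$.
\end{defn}

The support is not empty. By the duality of opposite Schubert classes and Kleiman's theorem,
\begin{equation}\label{eq:count}
\delta_\beta(Z)=\bigl|\,gZ\cap B[e_{-\beta}]\,\bigr|\qquad\text{for general }g\in G.
\end{equation}
In type $A_n$, let $h$ and $h'$ be the two hyperplane classes on $Y\subseteq\PP^n\times(\PP^n)^\ast$. The closure of $B[e_{-\alpha_j}]$ is cut out by $n-j$ linear conditions on the point and $j-1$ on the hyperplane. Hence
\begin{equation}\label{eq:typeA}
\bigl[\,\overline{B[e_{-\alpha_j}]}\,\bigr]=h^{n-j}(h')^{j-1}.
\end{equation}
So in type $A$ the $\delta_\beta(Z)$ are the multidegrees of the conormal variety, which are the classical polar degrees.

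We will compare $Y$ with the adjoint varieties of subdiagrams. Let $J\subseteq\Dl$ be non-empty and connected. The $e_{\pm\alpha}$ with $\alpha\in J$ generate a simple Lie algebra $\mf l_J$. Let $L_J$ be its group, $B_J:=B\cap L_J$, and let $Y_J\subseteq Y$ be its adjoint variety, of dimension $2m_J+1$. Let $U\subseteq B$ and $U^-\subseteq B^-$ be the unipotent radicals of the two parabolic subgroups with Levi factor $TL_J$ that contain $B$ and $B^-$.

Linear projection along the Lie algebra of $U$ defines an $L_J$-equivariant map
\[
\rho:\Omega:=U\cdot Y_J\longrightarrow Y_J
\]
whose fibres are the $U$-orbits. For each root $\gamma$ of $\mf l_J$ we have $\rho^{-1}(B_J[e_\gamma])=B[e_\gamma]$. Taking $\gamma$ simple shows that the fibres have dimension $m-m_J$. The same holds with $U^-$ in place of $U$.

\begin{prop}\label{prop:logconcave}
Let $Z\subseteq Y$ be Legendrian, and let $\alpha_1,\dots,\alpha_r$ be a path in $\Dl$. Then the sequence $\delta_{\alpha_1}(Z),\dots,\delta_{\alpha_r}(Z)$ is log-concave and has no internal zeros. In particular, $\supp Z$ is connected.
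\end{prop}

\begin{proof}
Take $J=\{\alpha_1,\dots,\alpha_r\}$. It has type $A_r$, so $m_J=r-1$ and $\dim\Omega=m+r$. Consider
\[
\Gamma^\circ:=\{(g,y)\in G\times\Omega\mid y\in gZ\}.
\]
The map $(g,y)\mapsto(g^{-1}y,y)$ makes it a bundle over $Z\times\Omega$ whose fibres are cosets of parabolic subgroups. So $\Gamma^\circ$ is irreducible of dimension $\dim G+r-1$. If it does not dominate $G$, the sequence is zero by \eqref{eq:count}. Assume that it does.

Embed $\Gamma^\circ$ into $G\times Y\times Y_J$ by means of $\rho$, and let $\Gamma$ be its closure. For general $g$, the fibre $\Gamma_g$ is projective of pure dimension $r-1$, and $gZ\cap\Omega$ is dense in it. Let $h,h'$ be the two hyperplane classes of $Y_J$. Apply Kleiman's theorem to $\Gamma_g\to Y_J$ and a general $l\in L_J$. By \eqref{eq:typeA} and \eqref{eq:count},
\[
h^{r-j}(h')^{j-1}\cdot[\Gamma_g]=\bigl|\,gZ\cap lB[e_{-\alpha_j}]\,\bigr|=\delta_{\alpha_j}(Z).
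\]

Since $\Gamma$ is irreducible, the components of its geometric generic fibre over $G$ are Galois conjugate. Hence all components of a general $\Gamma_g$ have the same intersection numbers with $h$ and $h'$. Our sequence is thus a multiple of the sequence of mixed intersection numbers of two base point free classes on an irreducible projective variety. Such a sequence is log-concave without internal zeros by the Khovanskii--Teissier inequalities; see \cite[Thm.~21]{huh}.
\end{proof}

For $\alpha,\beta\in\Dl$, let $\alpha=\alpha_1,\dots,\alpha_c=\beta$ be the path between them. We put $\dist(\alpha,\beta):=c-1$ and $w(\alpha,\beta):=s_{\alpha_c}\cdots s_{\alpha_1}$. This element has only one reduced expression, so it is a minimal coset representative for $P_\alpha$.

\begin{thm}\label{thm:degrees}
Let $Z\subseteq Y$ be Legendrian and $\alpha\in\Dl$. There is a unique node $\beta\in\supp Z$ closest to $\alpha$, and
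\[
\codim\CH_\alpha(Z)=1+\dist(\alpha,\beta),\qquad
[\CH_\alpha(Z)]=\delta_\beta(Z)\cdot\bigl[X_\alpha^{w(\alpha,\beta)}\bigr].
\]
In particular, $\CH_\alpha(Z)$ is a hypersurface if and only if $\delta_\alpha(Z)\neq0$, and then its degree is $\delta_\alpha(Z)$.
\end{thm}

\begin{proof}
We first show that $\CH_\alpha(C_\beta)=X_\alpha^{w}$ for every $\beta\in\Dl$, where $w=w(\alpha,\beta)$. The roots $\gamma$ in \eqref{eq:schubert} are
\[
\alpha_c,\quad\alpha_c+\alpha_{c-1},\quad\dots,\quad\alpha_c+\dots+\alpha_1.
\]
In the subalgebra $\mf{sl}_{c+1}$ of the path, the corresponding $e_{-\gamma}$ are matrices supported on the same row. So every non-zero vector in their span lies in $\OO_{\min}$. The span also lies in $\mf n_\beta^-$. By $B^-$-invariance, $\mu(\NN_{X_\alpha^w})\subseteq C_\beta$. Hence $X_\alpha^w$ is coisotropic, and its Legendrian variety is $C_\beta$ for dimension reasons.

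Now pull the class of $Z$ back along the flat map $G\times^{P_\alpha}R_\alpha\to Y$. By Theorem~\ref{thm:rankone} we obtain
\begin{equation}\label{eq:conormalclass}
[\NN_{\CH_\alpha(Z)}]=\sum_{\beta\in\Dl}\delta_\beta(Z)\,\bigl[\NN_{X_\alpha^{w(\alpha,\beta)}}\bigr].
\end{equation}
The support is a connected subset of a tree, so it has a unique node $\beta$ closest to $\alpha$. Apply $\pi_\ast(\xi^{j-1}\cap\,\cdot\,)$ to \eqref{eq:conormalclass} for $j=1,2,\dots$, and use \eqref{eq:segre}. On the left, the first non-zero result occurs at $j=\codim\CH_\alpha(Z)$ and equals $[\CH_\alpha(Z)]$. On the right, it occurs at $j=1+\dist(\alpha,\beta)$ and equals $\delta_\beta(Z)[X_\alpha^{w(\alpha,\beta)}]$.
\end{proof}

In type $A$, the connected subdiagrams are the intervals of indices in \cite[Cor.~6]{kohn}. In all types, connectedness is the only restriction.

\begin{thm}\label{thm:range}
A set $J\subseteq\Dl$ is of the form $\{\alpha\mid\CH_\alpha(Z)\text{ is a hypersurface}\}$ for some Legendrian $Z\subseteq Y$ if and only if it is non-empty and connected. If $|J|\ge2$, one can choose $Z$ such that all these hypersurfaces have degree two.
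\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prop:logconcave} and Theorem~\ref{thm:degrees}. For $J=\{\beta\}$ take $Z=C_\beta$. Let $J$ be connected with $|J|\ge2$.

Let $\tau$ be the Chevalley involution of $\mf l_J$, with eigenspaces $\mf k$ and $\mf s$ for $+1$ and $-1$. Let $K\subseteq L_J$ be the connected group of $\mf k$. For $e\in\mf s$ we have $[\mf l_J,e]\cap\mf s=[\mf k,e]$, and this space has half the dimension of $[\mf l_J,e]$ \cite[Prop.~5]{kr}. Hence each connected component of $Y_J\cap\PP(\mf s)$ is a single $K$-orbit of dimension $m_J$. It is horizontal because $\kappa(\mf s,\mf k)=0$.

On the subalgebra $\mf{sl}_2(\alpha)$ of a node and on the subalgebra $\mf{sl}_3$ of an edge, $\tau$ is minus the transpose. So for $\alpha\in J$, the space $\mf s\cap\mf{sl}_2(\alpha)$ contains exactly two nilpotent lines $y_\alpha^+$ and $y_\alpha^-$. For adjacent nodes, the four points lie on the conic of symmetric traceless $3\times3$ matrices of rank one. Therefore one component $Z_J$ of $Y_J\cap\PP(\mf s)$ contains all $y_\alpha^\pm$. We put
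\[
Z:=\overline{U^-\cdot Z_J}\subseteq Y\cap\PP(\mf s\oplus\mf u^-).
\]
It has dimension $m_J+(m-m_J)=m$. It is horizontal, since $\kappa(\mf l_J,\mf u^-)=0$ and $\theta$ is $U^-$-invariant. So $Z$ is Legendrian.

We have $\mf l_J=\mf k\oplus\mf b_J$, so $BKU^-$ is dense in $G$. As $Z$ is stable under $KU^-$, we may take $g=1$ in \eqref{eq:count}. Let $\alpha\in J$. The cell $B[e_{-\alpha}]$ lies in $\PP(\mf b+\CC e_{-\alpha})$. A vector in both $\mf s\oplus\mf u^-$ and $\mf b+\CC e_{-\alpha}$ lies in $\mf s$. Applying $\tau$ shows that it lies in $\mf t+\mf{sl}_2(\alpha)$. If it is nilpotent, it lies in $\mf{sl}_2(\alpha)$. Conversely, the cell contains all nilpotent lines of $\mf{sl}_2(\alpha)$ except $[e_\alpha]$. Thus $Z\cap B[e_{-\alpha}]=\{y_\alpha^+,y_\alpha^-\}$ and $\delta_\alpha(Z)=2$.

Let $\beta\in\Dl\setminus J$. Then $U^-$ acts transitively on the complement of the Schubert divisor in $X_\beta$. So the proper $U^-$-stable subvariety $\CH_\beta(Z)$ lies in that divisor. If it were a hypersurface, Theorem~\ref{thm:rankone} would give $Z=C_\beta$, contradicting $\delta_\alpha(Z)=2$. Hence $\supp Z=J$.
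\end{proof}

\begin{ex}
For $J=\Delta$ in types $E_6$, $E_7$ and $E_8$, the variety $Z$ above is the Lagrangian Grassmannian of $\CC^8$, the Grassmannian $\Gr(4,8)$ and the $28$-dimensional spinor variety, respectively. Such homogeneous Legendrian varieties are classified in \cite{kwon}. Each of them defines a coisotropic quadric in every generalized Grassmannian of its group, and can be recovered from any one of these quadrics. \hfill$\diamondsuit$
\end{ex}

\section{Short Roots}\label{sec:short}

Let $\alpha$ be short. In type $G_2$, the variety $X_\alpha$ is the five-dimensional quadric. The translates of its Schubert divisor are the tangent hyperplane sections, both for $G_2$ and for $\mathrm{Spin}_7$. So the two groups define the same rank one covectors, and the previous sections apply with the long root $\alpha_1$ of $B_3$.

In types $B_n$, $C_n$ and $F_4$, the group $G$ is the fixed group of the diagram involution $\sigma$ of a group $\hat G$ of type $D_{n+1}$, $A_{2n-1}$ and $E_6$, respectively. We mark the objects of $\hat G$ with a hat. The root $\alpha$ is the restriction of two orthogonal simple roots $\hat\alpha$ and $\sigma\hat\alpha$, and $e_\alpha=e_{\hat\alpha}+\sigma e_{\hat\alpha}$. There is an embedding
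\[
\iota:X:=X_\alpha\hookrightarrow\hat X:=\hat X_{\hat\alpha}.
\]
The fundamental weight of $\hat\alpha$ restricts to that of $\alpha$. Restriction of covectors is the orthogonal projection $\frac12(1+\sigma):\hat{\mf g}\to\mf g$.

Let $\OO:=Ge_\alpha$. Its closure is $\OO\cup\OO_{\min}\cup\{0\}$ \cite{cm}. We use the following result of Brylinski and Kostant \cite{bk}: the projection induces a finite surjective morphism
\[
p:\hat Y\longrightarrow\PP(\OO)\cup Y,
\]
and $\hat Y^\circ:=p^{-1}(\PP(\OO))$ is a single $G$-orbit which covers $\PP(\OO)$ twice. The covering involution is $\sigma$.

\begin{thm}\label{thm:short}
The map $\hat\Sigma\mapsto\Sigma:=\hat\Sigma\cap X$ is a bijection from the coisotropic subvarieties of $\hat X$ onto those of $X$. It preserves codimensions, and $[\Sigma]=\iota^\ast[\hat\Sigma]$.

Thus the coisotropic subvarieties of $X$ correspond to the Legendrian subvarieties $Z\subseteq\hat Y$. They have codimension $1+\dist(\hat\alpha,\supp Z)$, and the hypersurfaces among them have degree $\delta_{\hat\alpha}(Z)$.
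\end{thm}

\begin{proof}
By Lemma~\ref{lem:roots}, $V:=R_\alpha\cap\PP(\OO)$ is a conormal type of $X$, and there is none with orbit $\OO_{\min}$. So the coisotropic subvarieties of $X$ are those of type $V$.

We first identify $Y_V$. The variety $p(\hat R_{\hat\alpha})$ is $P_\alpha$-stable, has dimension $m(\OO)$ and contains $[e_\alpha]$. Hence it equals $R_\alpha$. Since $\sigma\hat R_{\hat\alpha}\ne\hat R_{\hat\alpha}$, the map $p$ is generically injective on $\hat R_{\hat\alpha}$. Consider
\[
I:=\{(x,y)\in X\times\hat Y\mid y\in\PP(\hat{\mf n}_x)\}=G\times^{P_\alpha}\hat R_{\hat\alpha}.
\]
It is irreducible, and $\varphi:=\mathrm{id}\times p$ is a finite birational map from $I$ onto $G\times^{P_\alpha}R_\alpha$. The projection $I\to\hat Y$ is surjective, because its image is closed, $G$-stable and contains $[e_{\hat\alpha}]\in\hat Y^\circ$.

Nilpotent orbits have even dimension, so $\hat Y\setminus\hat Y^\circ$ has codimension at least two. Thus $\hat Y^\circ$ is simply connected, and its stabilizers in $G$ are connected. It follows that the fibres of $I$ over $\hat Y^\circ$ are irreducible. The fibres over $y$ and $\sigma y$ are distinct, as $\varphi$ is birational. They are therefore the two components of the fibre of $M_V$ over $p(y)$. This identifies $Y_V$ with $\hat Y^\circ$, and $I_V$ with the part of $I$ over it. The contact forms agree up to a constant under $p$ and $\varphi$, since orthogonal projection does not change the pairing with an element of $\mf g$.

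Now let $Z\subseteq\hat Y$ be Legendrian and $\hat\Sigma=\CH_{\hat\alpha}(Z)$. By Theorem~\ref{thm:rankone}, the part $N$ of $\NN_{\hat\Sigma}$ over $X$ is the preimage of $Z$ in $I$. It is not empty. Since $X$ is smooth, each component of $N$ has dimension at least $\dim X-1$. Each component is horizontal, so its image under the finite map $\varphi$ is a conormal variety in $\PP(T^\ast X)$. The orbit of this conormal variety cannot be $\OO_{\min}$. Hence every component of $N$ has points over $\hat Y^\circ$.

We conclude that $Z^\circ:=Z\cap\hat Y^\circ$ is not empty and that $N$ is the closure of $q^{-1}(Z^\circ)$. So $Z\mapsto Z^\circ$ is a bijection between the Legendrian subvarieties of $\hat Y$ and of $Y_V$, and $\hat\Sigma\cap X=\Sigma_V(Z^\circ)$. Theorem~\ref{thm:general} gives the asserted bijection.

Finally, $N$ is generically reduced as a scheme, because $I$ is a bundle with reduced fibres over $\hat Y^\circ$. So $[N]$ is the Gysin pull-back of $[\NN_{\hat\Sigma}]$ along $\iota$. We also have $\varphi_\ast[N]=[\NN_\Sigma]$ and $\varphi^\ast\xi=\hat\xi$. Therefore
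\[
\pi_\ast\bigl(\xi^{j-1}\cap[\NN_\Sigma]\bigr)=\iota^\ast\hat\pi_\ast\bigl(\hat\xi^{j-1}\cap[\NN_{\hat\Sigma}]\bigr)\qquad\text{for all }j\ge1.
\]
As $\Sigma$ is a non-empty intersection, $\codim\Sigma\le\codim\hat\Sigma$. Take $j=\codim\Sigma$. The left side is $[\Sigma]\ne0$. By \eqref{eq:segre}, the codimensions are equal and the right side is $\iota^\ast[\hat\Sigma]$. The last assertion follows from Theorem~\ref{thm:degrees}.
\end{proof}

\begin{ex}
Let $k<n$. Each coisotropic hypersurface in the symplectic Grassmannian of isotropic $k$-spaces in $\CC^{2n}$ is cut out by a coisotropic form of a unique projective variety in $\PP^{2n-1}$. Conversely, every coisotropic form on $\Gr(k,2n)$ stays irreducible and reduced on this symplectic Grassmannian. No general position assumption is needed. \hfill$\diamondsuit$
\end{ex}

\section{Higher Rank Revisited}\label{sec:higher}

We return to an arbitrary subvariety $\Sigma=\Sigma_V(Z)$ of an arbitrary flag variety $X$, with orbit $\OO$. In general $Y_V$ is not complete, so we define polar degrees by degeneration.

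Let $\overline{Y_V}$ be the normalization of $\overline{\PP(\OO)}$ in the function field of $Y_V$. It is a projective $G$-variety. By Borel's fixed point theorem, the closure of $B^-\cdot\overline Z$ in its Chow variety contains a $B^-$-fixed cycle. Write the restriction of this cycle to $Y_V$ as $\sum_C\delta_C(Z)\,C$. The next result extends \eqref{eq:conormalclass}.

\begin{thm}\label{thm:higher}
The components $C$ are Legendrian, the $\Sigma_V(C)$ are Schubert varieties, and the numbers $\delta_C(Z)$ do not depend on the chosen fixed cycle. In homology,
\[
[\NN_\Sigma]=\sum_C\delta_C(Z)\,[\NN_{\Sigma_V(C)}]+\sum_wb_w\,[\NN_{X^w}],
\]
where $b_w\in\mathbb Z_{\ge0}$ and $X^w$ runs over the proper Schubert varieties with orbit in $\overline\OO\setminus\OO$.
\end{thm}

\begin{proof}
We use induction on $\dim\OO$. Choose a map $t\mapsto g(t)$ from a punctured smooth curve to $B^-$ such that $g(t)\overline Z$ tends to the fixed cycle as $t\to0$. Let $N_0$ be the limit of the cycles $g(t)\NN_\Sigma$. It is homologous to $\NN_\Sigma$ and lies over $\overline{\PP(\OO)}$.

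Its components are conormal varieties, by the specialization principle of \cite{fkm}. Indeed, $\theta\wedge dt=0$ on the normalized total space of the family. Near a general point of a component of the special fibre we have $t=s^a$ for a local coordinate $s$. So $\theta\wedge ds=0$, and $\theta$ vanishes on $\{s=0\}$.

Limits commute with flat pull-back and proper push-forward \cite[Ch.~10, 11]{fulton}. Hence the part of $N_0$ over $\PP(\OO)$ is $\nu_\ast q^\ast\sum_C\delta_C(Z)\,C$. By Lemma~\ref{lem:forms}, each $C$ is Legendrian. By Theorem~\ref{thm:general}, this part closes up to $\sum_C\delta_C(Z)\,\NN_{\Sigma_V(C)}$. Each $\Sigma_V(C)$ is $B^-$-stable, hence a Schubert variety. The other components of $N_0$ have orbit in $\overline\OO\setminus\OO$, and the induction hypothesis applies to them. This gives the formula. Its coefficients are unique because the classes $[\NN_{X^w}]$ are linearly independent.
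\end{proof}

The numbers $\delta_C(Z)$ depend only on $Z$ and the $G$-variety $Y_V$. They are therefore shared by all the varieties that are matched in Example~\ref{ex:grass}. The degree of a hypersurface of any type can also be counted on $Z$, as in \eqref{eq:count}.

\begin{prop}
Let $X=X_\alpha$, let $\ell\subseteq X$ be the Schubert line, and put $\Pi_V:=\{y\in Y_V\mid F_y\cap\ell\neq\emptyset\}$. Let $g\in G$ be general. Then $\Sigma=\Sigma_V(Z)$ is a hypersurface if and only if $Z$ meets $g\Pi_V$, and in that case $\deg\Sigma=|Z\cap g\Pi_V|$.
\end{prop}

\begin{proof}
If $\codim\Sigma\ge2$, then $g\ell$ misses $\Sigma$, so $Z\cap g\Pi_V$ is empty. Otherwise $g\ell$ meets $\Sigma$ transversely in $\deg\Sigma$ general points. The map $q^{-1}(Z)\to\Sigma$ is birational, so each of these points lies on $F_y$ for exactly one $y\in Z$.

Suppose that two distinct points $x,x'$ give the same $y$, lying over $[e]$. The line $g\ell$ is an orbit of a subgroup $\mathrm{SL}_2$, so $T_x(g\ell)\subseteq\mf p_{x'}\cdot x$. Since $e\in\mf n_{x'}$, the conormal vector $e$ of $\Sigma$ at $x$ vanishes on $T_x(g\ell)$. This contradicts transversality.
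\end{proof}

We do not give a closed formula for the codimension in higher rank. The last example shows that the rule of Section~\ref{sec:degree} already fails in rank two.

\begin{ex}
Let $\omega$ be a symplectic form on $\CC^n$, with $n\ge6$. An isotropic plane $E=\langle u,v\rangle$ defines the endomorphism $x\mapsto\omega(x,u)v-\omega(x,v)u$, with image $E$ and kernel $E^\perp$. These endomorphisms form an $\mathrm{Sp}_n$-orbit $Z\subseteq\PP(\OO_2)$ of dimension $2n-5=m(\OO_2)$. They are orthogonal to $\mf{sp}_n$, so $Z$ is Legendrian. For $2\le k\le n-2$, the associated variety is
\[
\{L\in\Gr(k,n)\mid\dim(L\cap L^\perp)\ge2\}.
\]
For even $k$ it is the hypersurface given by the Pfaffian of $\omega|_L$. For odd $k$ the form $\omega|_L$ must have corank at least three, and the codimension is three. So the nodes that give hypersurfaces are $2,4,\dots,n-2$, and they are not connected. \hfill$\diamondsuit$
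\end{ex}

\end{document}
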